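\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\ck}{\mathfrak{k}}
\newcommand{\cp}{\mathfrak{p}}
\newcommand{\cq}{\mathfrak{q}}
\newcommand{\cs}{\mathfrak{s}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the index conjecture for symmetric spaces}
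\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least codimension of a proper totally geodesic submanifold of a symmetric space was first studied by Onishchik, who called it the index. Berndt and Olmos conjectured that in every irreducible symmetric space other than $G_2/SO_4$ and its dual this minimum is attained by a reflective submanifold. They proved this over five papers, one of them with Rodr\'iguez. We give a short proof that is independent of that work. It shows more: with four exceptions, a maximal totally geodesic submanifold of more than half the ambient dimension is reflective.
\end{abstract}

\maketitle

\section{Introduction}

Finding the totally geodesic submanifolds of a Riemannian symmetric space amounts to finding the Lie triple systems in one of its tangent spaces. This algebraic problem is hard. It has been solved in rank $1$ (\cite{Wo63}) and in rank $2$ (see \cite{K10} and the references there). For the exceptional spaces, Kollross and Rodr\'iguez-V\'azquez (\cite{KR23}) obtained the maximal totally geodesic submanifolds with the help of classifications of subalgebras that go back to Dynkin.

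Onishchik (\cite{O80}) asked only for the least codimension $i(M)$ of a proper totally geodesic submanifold of $M$, the \textit{index} of $M$. A totally geodesic submanifold is \textit{reflective} if its normal space is a Lie triple system as well. The least codimension of a proper reflective submanifold is the \textit{reflective index} $i_r(M)$. Clearly $i(M) \leq i_r(M)$, and $i_r(M)$ can be read off from Leung's classification (\cite{L75}, \cite{L79}). In \cite{BO16}, Berndt and Olmos conjectured that equality holds for all irreducible $M$ except $G_2/SO_4$ and its noncompact dual $G_2^2/SO_4$.

Their proof starts from \cite{Wo63} and \cite{O80} and proceeds through the list of symmetric spaces. Many classical spaces are treated in \cite{BO16} and \cite{BO18}, the Lie groups in \cite{BO17}, and the exceptional spaces, jointly with Rodr\'iguez, in \cite{BOR21}. The last three classical series are settled in \cite{BO21}, each by its own method.

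The proof given here needs neither the values of $i_r(M)$ nor any classification of totally geodesic submanifolds, and it does not use Dynkin's classification of maximal subalgebras. Reflective submanifolds come in complementary pairs, so $i_r(M) \leq \frac12\dim(M)$. It is therefore enough to understand a maximal totally geodesic submanifold $\Sigma$ with $\dim(\Sigma) > \frac12\dim(M)$. We do this in three steps.

\smallskip
(i) {\sc Jacobi operators.} Linear algebra yields a nonzero tangent vector of $\Sigma$ such that each positive eigenvalue of its Jacobi operator occurs at least as often on the tangent space as on the normal space (Proposition \ref{jacobi}). Every subalgebra containing the tangent space inherits this property. We call such subalgebras large.

(ii) {\sc Large subalgebras.} A large maximal subalgebra of a compact simple Lie algebra is the fixed algebra of an involution, except for $\su_3 \subset \cg_2$ and $\cg_2 \subset \so_7$ (Proposition \ref{large}). This step uses root systems, and the symmetric space plays no role in it.

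(iii) {\sc Reflections.} The involution can be replaced by one that commutes with the geodesic symmetry, and then $\Sigma$ is reflective (Lemma \ref{commute}).

\smallskip
This leads to the following result.

\begin{thm} \label{half}
Let $\Sigma$ be a maximal totally geodesic submanifold of an irreducible Riemannian symmetric space $M$ with $\dim(\Sigma) > \frac12\dim(M)$. If $\Sigma$ is not reflective, then, up to duality and coverings, $(M,\Sigma)$ is one of
\[
(G_2,SU_3),\quad (Spin_7,G_2),\quad (G_2/SO_4,\,SU_3/SO_3),\quad (SO_7/SO_3SO_4,\,G_2/SO_4).
\]
\end{thm}

From it we deduce the main theorem of \cite{BO21}.

\begin{thm}[Berndt, Olmos] \label{main}
Let $M$ be an irreducible Riemannian symmetric space. If $M$ is $G_2/SO_4$ or $G_2^2/SO_4$, then $i(M) = 3$ and $i_r(M) = 4$. In all other cases $i(M) = i_r(M)$. Equivalently, in these cases the universal covering space of $M$ has an isometric involution whose largest fixed point component has codimension $i(M)$.
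\end{thm}

Several ingredients come from earlier work. Step (i) adapts to Lie triple systems the method of Andreev, Vinberg and Elashvili (\cite{AVE67}), who compared the trace form of a representation with the Killing form on a generic stabilizer. The maximal rank argument in this step is familiar from linear spaces of matrices (\cite{F62}). Lemma \ref{modules} can also be extracted from the table in \cite{AVE67}. Proposition \ref{large} is close to known classifications of generic stabilizers, such as \cite{E72} and \cite{BK21}; what matters here is that it has a short direct proof. The reduction to subalgebras when $M$ is a group is due to Ikawa and Tasaki (\cite{IT00}). Finally, \cite{BO21} already uses the bound $i_r(M) \leq \frac12\dim(M)$ (proof of Proposition 4.10), the half-dimension threshold in the Hermitian case (Proposition 7.1), and an argument related to step (iii) (Proposition 4.3). We prove everything that we need from these sources.

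\section{Preliminaries and notations} \label{prel}

Our reference for symmetric spaces is \cite{H01}, and for root systems and representations it is \cite{Bo}. Irreducible symmetric spaces are understood to be nonflat. Duality and coverings do not change the Lie triple systems, so we assume that $M$ is simply connected and of compact type. Fix $o \in M$. There are two possibilities, and in both of them $\cg$ denotes a compact simple Lie algebra.
\begin{itemize}
\item[(I)] The Lie algebra of the isometry group is $\cg$. The geodesic symmetry at $o$ induces an involution $\theta$ of $\cg$ with eigenspace decomposition $\cg = \ck \oplus \cp$, and $\ck = [\cp,\cp]$.
\item[(II)] $M$ is a Lie group with Lie algebra $\cg$. We then put $\cp = \cg$.
\end{itemize}
We equip $\cg$ with the negative of its Killing form and identify $T_oM$ with $\cp$. The complete connected totally geodesic submanifolds $\Sigma$ through $o$ correspond, via $V = T_o\Sigma$, to the Lie triple systems in $\cp$. These are the subspaces $V$ with $[[V,V],V] \subseteq V$. We call $V$ reflective if its orthogonal complement in $\cp$ is also a Lie triple system. Since $M$ is simply connected, this holds for $V \neq \cp$ precisely when $\Sigma$ is a fixed point component of an isometric involution. Involutions always have order exactly $2$, and ``maximal'' means maximal among proper subobjects.

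If an automorphism of $\cg$ restricts to an involution of $\cp$, then its two eigenspaces in $\cp$ are complementary reflective Lie triple systems.

\begin{lm} \label{pair}
We have $i_r(M) \leq \frac12\dim(M)$.
\end{lm}

\begin{proof}
Let $\ca \subset \cp$ be a maximal abelian subspace and $\cp = \ca \oplus \bigoplus_{\alpha > 0}\cp_\alpha$ the root space decomposition, so that $\ad(Y)^2 = -\alpha(Y)^2\id$ on $\cp_\alpha$ for $Y \in \ca$. Choose $Y \in \ca$ on which all simple roots take the value $1$. The automorphism $e^{\pi\ad(Y)}$ is the identity on $\ca$ and acts by $(-1)^{\alpha(Y)}$ on $\cp_\alpha$. It thus restricts to an involution of $\cp$, and one of its two eigenspaces has codimension at most $\frac12\dim(\cp)$.
\end{proof}

Let $\cs$ be a compact simple Lie algebra and $E$ a real or complex $\cs$-module. The invariant symmetric bilinear forms on $\cs$ are proportional, so there is a number $\ell(E)$ with
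\[
\tr_E(Y^2) = \ell(E)\tr_\cs(\ad(Y)^2) \quad \text{for all } Y \in \cs.
\]
It is additive in $E$, unchanged by complexification, and positive if $\cs$ acts nontrivially. Summing over an orthonormal basis of a Cartan subalgebra gives
\begin{equation} \label{ratio}
\ell(E) = \sum_\mu |\mu|^2 \Big/ \sum_\alpha |\alpha|^2,
\end{equation}
where $\mu$ runs through the weights of $E$ with multiplicity and $\alpha$ through the roots.

We will use the following classical facts about $\cs$. For weights, $\mu \leq \lambda$ means that $\lambda - \mu$ is a possibly empty sum of positive roots.
\begin{itemize}
\item[(A)] The dominant weights of the irreducible complex module with highest weight $\lambda$ are exactly the dominant integral $\mu$ with $\mu \leq \lambda$.
\item[(B)] Every invariant alternating trilinear form on $\cs$ is a multiple of $\langle[\cdot,\cdot],\cdot\rangle$. In other words, a compact simple Lie group has third Betti number $1$.
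\item[(C)] Let $d(\cs)$ be the dual Coxeter number of $\cs$ and $\beta^\vee$ the coroot of a root $\beta$. Then $\sum_\alpha \alpha(\beta^\vee)^2 \geq 4d(\cs)$, with equality if $\beta$ has maximal length. For $A_n$, $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ the values of $d$ are $n+1$, $4$, $9$, $12$, $18$, $30$.
\item[(D)] (Borel and de Siebenthal \cite{BS49}; see also \cite[Chapter X, \S 5]{H01}.) Suppose that an inner automorphism of $\cs$ of prime order $p$ has a semisimple fixed algebra. Then this algebra has full rank, and its Dynkin diagram arises from the extended diagram of $\cs$ by deleting a simple root whose coefficient in the highest root is $p$.
\end{itemize}

\section{Jacobi operators} \label{jac}

For $X \in \cg$ the operator $J_X = -\ad(X)^2$ on $\cg$ is self-adjoint and positive semidefinite. If $X \in \cp$, its restriction to $\cp$ is the Jacobi operator of $M$, up to a positive factor. When $X$ is fixed and $E \subseteq \cg$ is a $J_X$-invariant subspace, we write $E_t = \{Y \in E : J_XY = tY\}$.

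Let $V \subset \cp$ be a Lie triple system with orthogonal complement $W$ in $\cp$. For $X \in V$ the operator $J_X$ preserves $\cp$ and $V$, hence also $W$.

\begin{prop} \label{jacobi}
If $\dim(V) > \dim(W)$, then there exists $0 \neq X \in V$ such that $\dim(W_t) \leq \dim(V_t)$ for all $t > 0$.
\end{prop}

\begin{proof}
Since $[[V,V],V]$ is perpendicular to $W$, the subspace $[V,W]$ is perpendicular to $[V,V]$. Hence every $Z \in [V,W]$ defines a linear map $\ad(Z) : V \to W$. Choose $Z$ so that the rank $r$ of this map is maximal. As $\dim(V) > \dim(W)$, there exists $0 \neq X \in V$ with $[Z,X] = 0$.

We claim that $[Z',X] \in [Z,V]$ for all $Z' \in [V,W]$. Suppose that this fails for some $Z'$, and let $[Z,Y_1],\ldots,[Z,Y_r]$ be a basis of $[Z,V]$ with $Y_j \in V$. For small $\epsilon \neq 0$ the vectors
\[
[Z+\epsilon Z',Y_1],\ \ldots,\ [Z+\epsilon Z',Y_r],\quad \epsilon^{-1}[Z+\epsilon Z',X] = [Z',X]
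\]
are then linearly independent. This contradicts the maximality of $r$.

Taking $Z' \in [X,W]$ gives $J_X(W) \subseteq [Z,V]$, and so $W_t \subseteq [Z,V]$ for $t > 0$. Since $[Z,X] = 0$, the map $\ad(Z)$ commutes with $J_X$. Therefore $W_t \subseteq [Z,V_t]$.
\end{proof}

Let $\ch$ be a subalgebra of $\cg$ with orthogonal complement $\cq$. We call $\ch$ \textit{large} if there exists $0 \neq X \in \ch$ with
\begin{equation} \label{largedef}
\dim(\cq_t) \leq \dim(\ch_t) \quad \text{for all } t > 0.
\end{equation}
A subalgebra containing a large subalgebra is large, with the same $X$.

\begin{cor} \label{contains}
If $\dim(V) > \dim(W)$, then every subalgebra $\ch$ of $\cg$ containing $V$ is large.
\end{cor}

\begin{proof}
Take $X$ from Proposition \ref{jacobi}. In type (II) we have $V \subseteq \ch$ and $\cq \subseteq W$, which gives (\ref{largedef}). In type (I) it suffices to treat $\ch = [V,V] \oplus V$. Then $\ch$ and $\cq$ are $\theta$-invariant, with $\ch \cap \cp = V$ and $\cq \cap \cp = W$. For $t > 0$ the map $\ad(X)$ is invertible on $\ch_t$ and on $\cq_t$, and it interchanges their components in $\ck$ and $\cp$. Hence $\dim(\cq_t) = 2\dim(W_t) \leq 2\dim(V_t) = \dim(\ch_t)$.
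\end{proof}

\section{Large subalgebras} \label{subalg}

In this section we show that, with two exceptions, large maximal subalgebras are fixed algebras of involutions. We first need two lemmas on small representations.

Let $\cs$ be a compact simple Lie algebra with highest root $\delta$. If $\cs$ has two root lengths, let $\delta_s$ be the highest short root. The irreducible module with highest weight $\delta_s$ is the complexification of the following real module $U$.
\begin{center}
\smallskip
\begin{tabular}{|l l l|}
\hline
$\cs$ & $U$ & $\ell(U)$ \\
\hline
$B_n$, $n \geq 2$ & $\RR^{2n+1}$ & $1/(2n-1)$ \\
$C_n$, $n \geq 3$ & traceless Hermitian $n \times n$ matrices over $\HH$ & $(n-1)/(n+1)$ \\
$F_4$ & traceless Hermitian $3 \times 3$ matrices over $\OO$ & $1/3$ \\
$G_2$ & imaginary octonions & $1/4$ \\
\hline
\end{tabular}
\smallskip
\end{center}
The nonzero weights of $U$ are the short roots, each with multiplicity one, and the last column follows from (\ref{ratio}). In every row $\delta_s$ is a fundamental weight.

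\begin{lm} \label{modules}
Let $E \neq \{0\}$ be a real $\cs$-module without trivial summands whose weights lie in the root lattice. If $\ell(E) \leq 1$, then either $E$ is the adjoint module, or $\cs$ has two root lengths and $E$ is a sum of copies of $U$.
\end{lm}

\begin{proof}
A real module is determined by its complexification, and $\ell$ is additive. So it suffices to show that an irreducible summand $F$ of $E^\CC$ is the adjoint module (for which $\ell = 1$) or $U^\CC$. We have $\ell(F) \leq 1$. If all roots are weights of $F$, then by (\ref{ratio}) there are no other nonzero weights, and $F$ is the adjoint module.

Let $\lambda \neq 0$ be the highest weight of $F$. By (A), $0$ is a weight of $F$. Some root vector acts nontrivially on the zero weight space, so some root is a weight. This settles the case of one root length.

Now suppose that there are two root lengths and that $\lambda \neq \delta_s$. If $\lambda \geq \delta$, then all roots are weights by (A), because $\delta \geq \delta_s$. For $F_4$ and $G_2$ we always have $\lambda \geq \delta$, since this inequality holds for $2\delta_s$ and for every fundamental weight other than $\delta_s$. For $B_n$ and $C_n$ write $\lambda = \sum \lambda_je_j$ in the usual coordinates, with integers $\lambda_1 \geq \ldots \geq \lambda_n \geq 0$. For $B_n$ the condition $\lambda \neq e_1$ gives $\lambda \geq e_1+e_2 = \delta$. For $C_n$ the sum of the $\lambda_j$ is even, and $\lambda_1 \geq 2$ gives $\lambda \geq 2e_1 = \delta$.

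There remains $\lambda = e_1+\ldots+e_{2k}$ in type $C_n$, with $4 \leq 2k \leq n$. By (A), the weights then include the short roots and the $16\binom{n}{4}$ Weyl conjugates of $e_1+e_2+e_3+e_4$. The latter are as long as the $2n$ long roots and more numerous. Thus $\ell(F) > 1$ by (\ref{ratio}), a contradiction.
\end{proof}

\begin{lm} \label{trilinear}
In type $B_n$ there is no nonzero invariant trilinear form on $U$. In the other three types there is exactly one up to scale. It is symmetric for $C_n$ and $F_4$, and alternating for $G_2$.
\end{lm}

\begin{proof}
For $C_n$ and $F_4$ such a form is $\tr((x \circ y) \circ z)$, where $\circ$ is the Jordan product. For $G_2$ it is $\langle xy,z \rangle$.

It remains to bound the dimension of the space of equivariant maps $P : U^\CC \otimes U^\CC \to U^\CC$. Let $u_+$ and $u_-$ be a highest and a lowest weight vector. Then $u_+ \otimes u_-$ generates $U^\CC \otimes U^\CC$: the negative root vectors produce $U^\CC \otimes u_-$ from it, and the positive ones then produce everything. So $P$ is determined by the vector $v = P(u_+ \otimes u_-)$, which has weight $0$.

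Exactly one simple root $\beta$ is not perpendicular to $\delta_s$. For every other simple root $\alpha$, the root vector $Y_\alpha$ annihilates $u_+$ and $u_-$, hence $v$. If also $Y_\beta v = 0$, then $v = 0$, because $0$ is not the highest weight. Thus $P \mapsto Y_\beta v$ is an injective linear map into the $\beta$-weight space of $U^\CC$. This space has dimension at most one, and it is zero for $B_n$, where $\beta = e_1-e_2$ is long.
\end{proof}

We call a proper subalgebra $\ch$ of $\cg$ \textit{symmetric} if $[\cq,\cq] \subseteq \ch$. In this case the orthogonal reflection of $\cg$ in $\ch$ is an automorphism.

\begin{prop} \label{large}
Let $\ch$ be a large maximal subalgebra of a compact simple Lie algebra $\cg$. Then $\ch$ is symmetric, or $(\cg,\ch)$ is $(\cg_2,\su_3)$ or $(\so_7,\cg_2)$.
\end{prop}

\begin{proof}
Assume that $\ch$ is not symmetric. Since $\cg$ is simple and $\ch$ is maximal, the normalizer in $\cg$ of any nonzero ideal of $\ch$ equals $\ch$. In particular,
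\begin{equation} \label{nofixed}
\text{no nonzero ideal of $\ch$ annihilates a nonzero vector of $\cq$.}
\end{equation}
Moreover, the connected group $H$ of inner automorphisms of $\cg$ with Lie algebra $\ch$ is the identity component of the normalizer of $\ch$, and hence compact.

By maximality, every nontrivial central element of $H$ has fixed algebra $\ch$. As $\ch$ is not symmetric, no such element has order $2$. So the center of $H$ is finite of odd order, and $\ch$ is a sum of simple ideals $\ch_1,\ldots,\ch_k$.

Let $\ell_j$ be the number $\ell(\cq)$ for the $\ch_j$-module $\cq$. Choose $X \neq 0$ as in (\ref{largedef}) and write $X = \sum X_j$ with $X_j \in \ch_j$. Distinct simple ideals are orthogonal for every invariant bilinear form. Hence
\begin{equation} \label{trace}
\sum_{j=1}^k (\ell_j-1)\tr(J_{X_j}|_{\ch_j}) = \tr(J_X|_\cq) - \tr(J_X|_\ch) \leq 0.
\end{equation}
We can therefore number the ideals so that $\ell_1 \leq 1$. Put $\ch' = \ch_2 \oplus \ldots \oplus \ch_k$.

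\smallskip
{\sc Case 1: The center of $H$ is nontrivial.} Then $\ch$ is the fixed algebra of an inner automorphism of odd prime order. By (D) and (C), the possibilities are as follows.
\[
\begin{array}{|c|ccccccc|}
\hline
\cg & G_2 & F_4 & E_6 & E_7 & E_8 & E_8 & E_8 \\
\ch & A_2 & 2A_2 & 3A_2 & A_2+A_5 & A_8 & A_2+E_6 & 2A_4 \\
\hline
d(\cg) & 4 & 9 & 12 & 18 & 30 & 30 & 30 \\
\max_j d(\ch_j) & 3 & 3 & 3 & 6 & 9 & 12 & 5 \\
\hline
\end{array}
\]
The highest root of $\ch_1$ is a root of $\cg$. Evaluating both Killing forms on its coroot and using (C), we get $d(\cg) \leq (1+\ell_1)d(\ch_1) \leq 2d(\ch_1)$. Only $(\cg_2,\su_3)$ satisfies this.

\smallskip
From now on the center of $H$ is trivial, so that all weights of $\cq$ lie in the root lattice. By (\ref{nofixed}), Lemma \ref{modules} applies to the $\ch_1$-module $\cq$ and leaves two cases. In both we consider the $\ch$-invariant alternating form
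\[
\varphi(Y_1,Y_2,Y_3) = \langle [Y_1,Y_2],Y_3 \rangle
\]
on $\cq$. It is nonzero because $\ch$ is not symmetric.

\smallskip
{\sc Case 2: $\cq$ is the adjoint module of $\ch_1$.} By Schur's Lemma $\ch'$ acts trivially on $\cq$, so $\ch = \ch_1$ by (\ref{nofixed}). Let $Y \mapsto Y^*$ be an equivariant isometry from $\ch$ onto $\cq$. The invariance of the inner product, together with (B) applied to $\varphi$, gives
\[
[Y,Z^*] = [Y,Z]^*, \qquad [Y^*,Z^*] = [Y,Z] + b[Y,Z]^*
\]
for some $b \in \RR$ and all $Y,Z \in \ch$. If $a$ is a real solution of $a(a+b) = 1$, then $\{aY+Y^* : Y \in \ch\}$ is an ideal of $\cg$. This is impossible, since $\cg$ is simple.

\smallskip
{\sc Case 3: $\cq = U \otimes \RR^m$ with $m\,\ell(U) \leq 1$.} We choose this identification to be isometric. By Schur's Lemma and (\ref{nofixed}), $\ch'$ acts on the second factor as a subalgebra of $\so_m$. By Lemma \ref{trilinear}, $\ch_1$ is not of type $B_n$, and $\varphi = f \otimes c$. Here $f$ is the invariant form on $U$ and $c$ is a nonzero $\ch'$-invariant trilinear form on $\RR^m$.

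Suppose that $\ch_1$ is of type $C_n$ or $F_4$. Then $f$ is symmetric, so $c$ is alternating and $m \geq 3$. The values of $\ell(U)$ force type $F_4$, $m = 3$ and $\ell_1 = 1$. Either $\ch' = \{0\}$, or $\ch' = \so_3$ and $\ell_2 = \dim(U) = 26$. In both cases (\ref{trace}) shows that $X \in \ch_1$ and that $J_X$ has the same trace on $\cq$ and $\ch$. So equality holds in (\ref{largedef}) for all $t > 0$.

The long roots of $F_4$ are $\pm e_i \pm e_j$, and the short roots are $\pm e_i$ and $\frac12(\pm e_1 \pm e_2 \pm e_3 \pm e_4)$. After conjugation, $X = (x_1,x_2,x_3,x_4)$ lies in the closed Weyl chamber given by $x_2 \geq x_3 \geq x_4 \geq 0$ and $x_1 \geq x_2+x_3+x_4$. The largest eigenvalue of $J_X$ is $(x_1+x_2)^2$ on $\ch$ and $x_1^2$ on $\cq$. Hence $X = (x_1,0,0,0)$. But then the eigenvalue $x_1^2/4$ has multiplicity $16$ on $\ch$ and $48$ on $\cq$, a contradiction.

Thus $\ch_1 = \cg_2$, $m \leq 4$, and $c$ is symmetric. Suppose that $\ch' \neq \{0\}$. It is semisimple and, by (\ref{nofixed}), annihilates no nonzero vector of $\RR^m$. So it is $\so_3$ acting on $\RR^3$, $\su_2$ acting on $\CC^2$, or $\so_4$ acting on $\RR^4$. The corresponding group is transitive on the unit sphere. The odd function $u \mapsto c(u,u,u)$ is therefore constant on the sphere, which contradicts $c \neq 0$. Hence $\ch = \cg_2$.

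Now let $u$ maximize $c(u,u,u)$ on the unit sphere of $\RR^m$. Then $c(u,u,v) = 0$ for all $v \perp u$, which means that $\ch \oplus (U \otimes u)$ is a subalgebra. By maximality, $m = 1$ and $\dim(\cg) = 21$. So $\cg$ is $\so_7$ or $\mathfrak{sp}_3$. The latter is excluded because $\cg_2$ has no nontrivial representation on $\CC^6$.
\end{proof}

\section{Totally geodesic submanifolds of small codimension} \label{proofs}

We now return to the symmetric space $M$. In type (I), the involution provided by Proposition \ref{large} need not commute with $\theta$. The next lemma takes care of this.

\begin{lm} \label{commute}
Let $M$ be of type {\rm (I)} and let $V \neq \{0\}$ be a maximal Lie triple system in $\cp$. If an involutive automorphism $\sigma$ of $\cg$ fixes $V$ pointwise, then $V$ is reflective.
\end{lm}

\begin{proof}
Let $A$ be the closure of the group generated by $\sigma\theta$. It is a compact abelian Lie group, and $\theta a\theta = a^{-1}$ for all $a \in A$. The generator $\sigma\theta$ acts on $V$ as $-\id$, so restriction to $V$ maps $A$ onto $\{\pm\id\}$. Thus $A$ is not a finite group of odd order, and it contains an element $\tau$ of order $2$.

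We may assume that $\tau \neq \theta$. Indeed, if $\theta \in A$, then $\sigma \in A$ and we take $\tau = \sigma$, which differs from $\theta$ on $V$. Since $\theta\tau\theta = \tau^{-1} = \tau$, the automorphism $\tau$ preserves $\cp$. As $\cp$ generates $\cg$ and $\tau \notin \{\id,\theta\}$, we have $\tau|_\cp \neq \pm\id$. So both eigenspaces of $\tau|_\cp$ are proper reflective Lie triple systems. One of them contains $V$, and equals $V$ by maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
Let $V = T_o\Sigma$, and assume that $V$ is not reflective.

\smallskip
{\sc Case 1: $M$ is of type {\rm (II)}.} The subalgebra $V+[V,V]$ of $\cg = \cp$ is a Lie triple system, so it equals $V$ or $\cg$. Suppose that it equals $\cg$. Then $V \cap [V,V]$ is a proper ideal of $\cg$, hence zero, and $\cg = [V,V] \oplus V$ is the eigenspace decomposition of an involutive automorphism. This would make $V$ reflective.

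Therefore $V$ is a subalgebra. It is a maximal subalgebra, because subalgebras are Lie triple systems, and it is large by Corollary \ref{contains}. It is not symmetric, since it is not reflective. By Proposition \ref{large}, $(M,\Sigma)$ is $(G_2,SU_3)$ or $(Spin_7,G_2)$.

\smallskip
{\sc Case 2: $M$ is of type {\rm (I)}.} The proper subalgebra $\cg' = [V,V] \oplus V$ lies in a maximal subalgebra $\ch$ of $\cg$. By Corollary \ref{contains}, $\ch$ is large, and by Lemma \ref{commute} it is not symmetric. So $(\cg,\ch)$ is $(\cg_2,\su_3)$ or $(\so_7,\cg_2)$, and $\ch$ has rank $2$. For a regular vector $Y$ of $V$, the kernel of $\ad(Y) : V \to [V,V]$ is abelian and hence has dimension at most $2$. It follows that
\[
\dim(\cg') \geq 2\dim(V) - 2.
\]

If $\cg = \cg_2$, then $M = G_2/SO_4$ and $\dim(V) \geq 5$. The inequality gives $\cg' = \su_3$ and $\dim(V) = 5$, so $\Sigma$ is locally $SU_3/SO_3$.

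If $\cg = \so_7$, then $M = SO_7/SO_rSO_{7-r}$ with $r \in \{1,2,3\}$. In a sphere every totally geodesic submanifold is reflective, so $r \geq 2$. Then $\dim(V) \geq 6$ and $\dim(\cg') \geq 10$. Proper subalgebras of the compact algebra $\cg_2$ have dimension at most $8$. Hence $\cg' = \cg_2$, $[V,V] = \so_4$ and $\Sigma = G_2/SO_4$. This $\so_4$ lies in $\so_r \oplus \so_{7-r}$ and splits $\RR^7$ into irreducible summands of dimensions $3$ and $4$. Thus $r = 3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $i(M) < i_r(M)$, and let $\Sigma$ be a complete connected totally geodesic submanifold with $\codim(\Sigma) = i(M)$. Then $\Sigma$ is maximal and not reflective, and $\dim(\Sigma) > \frac12\dim(M)$ by Lemma \ref{pair}. So $(M,\Sigma)$ is one of the four pairs in Theorem \ref{half}. For three of them $M$ contains a reflective submanifold $\Sigma'$ that is at least as large as $\Sigma$:
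\[
\begin{array}{|lclc|}
\hline
M & \dim(\Sigma) & \Sigma' & \dim(\Sigma') \\
\hline
G_2 & 8 & G_2/SO_4 \text{ (Cartan embedding)} & 8 \\
Spin_7 & 14 & Spin_6 & 15 \\
SO_7/SO_3SO_4 & 8 & SO_6/SO_3SO_3 & 9 \\
\hline
\end{array}
\]
Hence $i(M) < i_r(M)$ implies $M = G_2/SO_4$ and $i(M) = 3$.

Conversely, let $M = G_2/SO_4$. Then $\cp$ contains a Cartan subalgebra of $\cg_2$, and all six spaces $\cp_\alpha$ are one-dimensional. The subalgebra $\su_3$ defined by the long roots meets $\cp$ in a Lie triple system of dimension $2+3 = 5$. Thus $i(M) \leq 3$.

A reflective Lie triple system $V$ different from $\{0\}$ and $\cp$ is the fixed space in $\cp$ of an involutive automorphism $\tau \neq \theta$ commuting with $\theta$. Every involutive automorphism of $\cg_2$ has fixed algebra isomorphic to $\so_4$, and hence trace $-2$. So $2\tr(\tau|_\cp) = \tr(\tau) - \tr(\tau\theta) = 0$, that is, $\dim(V) = 4$. Therefore $i_r(M) = 4 > i(M)$, and $i(M) = 3$ by the first part.

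The last assertion of the theorem is the description of reflective submanifolds by isometric involutions recalled in Section \ref{prel}.
\end{proof}

\begin{re}
The equality $i(M) = i_r(M)$ concerns Lie triple systems and holds whether or not $M$ is simply connected. Its formulation by a global involution has to be read on the universal covering space. For example, the reflection of $Spin_{12}$ in $Spin_{11}$ interchanges the kernels of the two half-spin representations, so it does not descend to the half-spin groups.
\end{re}

\end{document}
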